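# An elementary proof of the $n^{-2/3}$ correction to the independence of the extreme GUE eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bornemann showed that the scaled extreme eigenvalues of the GUE are independent up to a correction $\frac14n^{-2/3}F'(-x)F'(y)$ and an error $O(n^{-4/3})$, where $F$ is the Tracy–Widom distribution. We give a short proof that uses only determinants of finite matrices. The joint distribution and the product of the marginals are two values of one function with bounded second derivatives, and the theorem is Taylor's formula for that function. In a separate section we strengthen the error to $O(n^{-4/3}e^{-|x|-|y|})$ on the whole plane, which justifies the formula for the correlation of the two eigenvalues.

## 1. Introduction

Let $\lambda_1,\dots,\lambda_n$ have joint density proportional to $e^{-\sum\lambda_i^2}\prod_{i<j}(\lambda_i-\lambda_j)^2$. Put
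$$
h=2^{-1/2}n^{-1/6},\qquad \varepsilon=h^2=\tfrac12n^{-1/3},\qquad \delta=\varepsilon^2=\tfrac14n^{-2/3},
$$
$$
\tilde\lambda_{\min}=(\lambda_{\min}+\sqrt{2n})/h,\qquad \tilde\lambda_{\max}=(\lambda_{\max}-\sqrt{2n})/h .
$$
The variables $X=-\tilde\lambda_{\min}$ and $Y=\tilde\lambda_{\max}$ have the same distribution function $F_n$. Write $J_n(x,y)=\mathbb P(X\le x,\,Y\le y)$.

For a kernel $M$ and tuples $\mathbf u,\mathbf v$, let $M(\mathbf u,\mathbf v)$ denote the matrix $(M(u_p,v_q))_{p,q}$. The Airy kernel and the Tracy–Widom distribution $F=F_2$ are [14]
$$
K(u,v)=\int_0^\infty \operatorname{Ai}(u+t)\operatorname{Ai}(v+t)\,dt,\qquad
F(x)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{(x,\infty)^j}\det K(\mathbf u,\mathbf u)\,d\mathbf u. \tag{1}
$$

**Theorem 1** (Bornemann [4]). *Fix $T>0$. Uniformly for $x,y\ge -T$, as $n\to\infty$,*
$$
J_n(x,y)=F_n(x)F_n(y)-\delta F'(x)F'(y)+O(\delta^2).
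$$
*In particular, taking the complement of the event for $X$, we have locally uniformly in $x,y$*
$$
\mathbb P(\tilde\lambda_{\min}\le x,\ \tilde\lambda_{\max}\le y)
=\mathbb P(\tilde\lambda_{\min}\le x)\,\mathbb P(\tilde\lambda_{\max}\le y)+\tfrac14F'(-x)F'(y)\,n^{-2/3}+O(n^{-4/3}).
$$

### Previous work

Bianchi, Debbah and Najim [3] proved asymptotic independence with error $o(1)$, using estimates of iterated kernels and normal families. Basor, Chen and Zhang [2] approached the same leading-order statement through a nonlinear PDE. Hachem, Hardy and Najim [9] proved an analogue for correlated Wishart matrices.

The only proof of Theorem 1 that I know is Bornemann's. It factors the determinant of a $2\times2$ operator matrix and rests on four ingredients:

1. The theory of trace class determinants: Lipschitz continuity, multiplicativity and block decomposition.
2. A trace norm expansion of the diagonal blocks, quoted from Choup [7], and an analogous one for the off-diagonal blocks.
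3. Invertibility of $I-K$ on $L^2(x,\infty)$, and perturbation of the inverse.
4. The Tracy–Widom identity $\langle(I-K)^{-1}\operatorname{Ai},\operatorname{Ai}\rangle=F'/F$.

The second is delicate, because pointwise bounds on a kernel do not bound its trace norm. Bornemann later observed that the argument in [7] needs supplementing at this point, and supplied the estimates [5, §2.1]; see also [10].

### What is new

The proof in Section 3 uses none of these four ingredients and assumes no convergence theorem for the GUE. Its only asymptotic input is the textbook Plancherel–Rotach formula on a bounded interval, which [4] also uses.

The idea is that $\delta$ plays two roles. It is the distance of each edge from its Airy limit, and it is the strength of the coupling between the edges. We give these roles separate variables $s$ and $z$ in the inclusion–exclusion series. This produces a function $\Phi(s,z)$ with
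$$
\Phi(\delta,\delta)=J_n(x,y),\qquad \Phi(\delta,0)=F_n(x)F_n(y),\qquad \partial_z\Phi(0,0)=-F'(x)F'(y). \tag{2}
$$
Hadamard's inequality bounds the second derivatives of $\Phi$, and Theorem 1 follows.

The same function gives a stronger result.

**Theorem 2.** *There are constants $C,n_0$ such that, for all $n\ge n_0$ and all real $x,y$,*
$$
|J_n(x,y)-F_n(x)F_n(y)+\delta F'(x)F'(y)|\le C\delta^2e^{-|x|-|y|},\qquad |F_n(x)-F(x)|\le C\delta e^{-|x|}.
$$
*Consequently, with $\sigma^2$ the variance of $F$,*
$$
\operatorname{cov}(\tilde\lambda_{\min},\tilde\lambda_{\max})=\tfrac14n^{-2/3}+O(n^{-4/3}),\qquad
\operatorname{corr}(\lambda_{\min},\lambda_{\max})=\frac{n^{-2/3}}{4\sigma^2}+O(n^{-4/3}).
$$

The last two formulas are stated in [4] as consequences of the locally uniform expansion. Integrating that expansion requires a bound in the tails, which I have not found in the literature. The one-edge estimates in [6, 10, 11] are stated for arguments bounded below. Theorem 2 is proved in Section 4 and is not needed for Theorem 1.

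Several devices are borrowed. The block structure is from [4]. The integral formula for $K_n$ in (4) is due to Tracy and Widom [15], and Step 4 is a finite-matrix counterpart of their resolvent identity. An estimate like (6), and the cancellation that follows it, appear in Johnstone and Ma [10], who use Liouville–Green theory where we use a maximum principle. Bounding the series by Hadamard's inequality goes back to Fredholm; see [1, §3.4]. All these steps are proved below.

## 2. Classical facts

**(A) Hermite functions.** With $c_k=\sqrt{k/2}$, the orthonormal Hermite functions satisfy $\phi_k(-a)=(-1)^k\phi_k(a)$ and
$$
a\phi_k=c_k\phi_{k-1}+c_{k+1}\phi_{k+1},\qquad \phi_k'=c_k\phi_{k-1}-c_{k+1}\phi_{k+1},\qquad \phi_k''=(a^2-2k-1)\phi_k .
$$

**(B) Inclusion–exclusion** [1, §3.2]. With $\Pi(a,b)=\sum_{k<n}\phi_k(a)\phi_k(b)$, for every Borel set $B$,
$$
\mathbb P(\text{no eigenvalue in }B)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{B^m}\det\Pi(\mathbf a,\mathbf a)\,d\mathbf a .
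$$

**(C) Plancherel–Rotach** [13, Theorem 8.22.9(c)]. Uniformly for bounded $t$,
$$
\phi_m\big(\sqrt{2m+1}+2^{-1/2}m^{-1/6}t\big)=2^{1/4}m^{-1/12}\big(\operatorname{Ai}(t)+O(m^{-2/3})\big).
$$
Here $\operatorname{Ai}''(t)=t\operatorname{Ai}(t)$, and $\operatorname{Ai},\operatorname{Ai}'$ decay faster than any exponential at $+\infty$.

**(D) Hadamard's inequality.** The modulus of a determinant is at most the product of the Euclidean lengths of its rows.

## 3. Proof of Theorem 1

Write $\hat t=\sqrt{2n}+ht$. The scaled variables $t,u,v,x,y$ lie in $[-T,\infty)$, and constants depend only on $T$. Take $n$ so large that $\delta T\le\frac14$. Then
$$
\hat u+\hat v=\frac{1+\delta(u+v)}{h\varepsilon},\qquad 1+\delta(u+v)\ge\tfrac12 . \tag{3}
$$

### Step 1. Exact formulas for the kernel

Let $S_k(a,b)=c_k\big(\phi_k(a)\phi_{k-1}(b)+\phi_{k-1}(a)\phi_k(b)\big)$, with $S_0=0$. By (A),
$$
(\partial_a+\partial_b)\,\phi_k(a)\phi_k(b)=S_k-S_{k+1},\qquad (a+b)\,\phi_k(a)\phi_k(b)=S_k+S_{k+1}.
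$$
Sum over $k<n$, with signs $(-1)^k$ in the second identity. Both sums telescope:
$$
(\partial_a+\partial_b)\Pi(a,b)=-S_n(a,b),\qquad (a+b)\,\Pi(-a,b)=(-1)^{n-1}S_n(a,b).
$$
Set $f_-(t)=(2n)^{1/4}h\,\phi_n(\hat t)$ and $f_+(t)=(2n)^{1/4}h\,\phi_{n-1}(\hat t)$, and let
$$
G(u,v)=h^2S_n(\hat u,\hat v)=\tfrac12\big(f_-(u)f_+(v)+f_+(u)f_-(v)\big).
$$
Integrating the first identity from infinity, and using (3) in the second, we get
$$
h\,\Pi(\pm\hat u,\pm\hat v)=K_n(u,v),\qquad\text{where } K_n(u,v)=\int_0^\infty G(u+t,v+t)\,dt, \tag{4}
$$
$$
h\,\Pi(\mp\hat u,\pm\hat v)=(-1)^{n-1}\varepsilon L_n(u,v),\qquad\text{where } L_n(u,v)=\frac{G(u,v)}{1+\delta(u+v)} . \tag{5}
$$
So a single function $G$ controls the kernel both within an edge and between the edges.

### Step 2. A pointwise estimate

We claim that, for either sign,
$$
d(t):=f_\pm(t)-\operatorname{Ai}(t\pm\varepsilon)=O(\delta e^{-t}). \tag{6}
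$$
On $[-T,3]$ this is (C) with $m=n-1$ or $m=n$, since $\sqrt{2n\mp1}=\sqrt{2n}\mp h\varepsilon+O(n^{-3/2})$. The differential equations for $\phi_m$ and $\operatorname{Ai}$ give
$$
d''=(t\pm\varepsilon+\delta t^2)\,d+\delta t^2\operatorname{Ai}(t\pm\varepsilon). \tag{7}
$$
On $[3,\infty)$ the coefficient of $d$ is at least $2$. Let $g=C\delta e^{-t}$, with $C$ so large that $|d(3)|\le g(3)$ and $|\delta t^2\operatorname{Ai}(t\pm\varepsilon)|\le g(t)$ for $t\ge3$.

The function $d-g$ is nonpositive at $3$ and tends to $0$ at infinity. If it were positive somewhere in $(3,\infty)$, it would have a positive interior maximum. At that point $(d-g)''\ge 2d-g-g>0$, which is impossible. The same argument applies to $-d$, proving (6).

By Taylor's formula, $f_\pm=\operatorname{Ai}\pm\varepsilon\operatorname{Ai}'+O(\delta e^{-t})$. The terms of order $\varepsilon$ cancel in $G$, so
$$
G(u,v)=\operatorname{Ai}(u)\operatorname{Ai}(v)+O(\delta e^{-u-v}).
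$$
Inserting this in (4) and (5) gives
$$
K_n=K+\delta P,\qquad L_n=\operatorname{Ai}\otimes\operatorname{Ai}+\delta Q,\qquad |P(u,v)|+|Q(u,v)|\le Ce^{-u-v}, \tag{8}
$$
where $(\operatorname{Ai}\otimes\operatorname{Ai})(u,v)=\operatorname{Ai}(u)\operatorname{Ai}(v)$. The kernels $P,Q$ depend on $n$, but $C$ does not.

### Step 3. Interpolation

Put $K^s=K+sP$ and $L^s=\operatorname{Ai}\otimes\operatorname{Ai}+sQ$, and define
$$
\Phi(s,z)=\sum_{j,k\ge0}\frac{(-1)^{j+k}}{j!\,k!}\int_{(x,\infty)^j}\int_{(y,\infty)^k}
\det\begin{pmatrix}K^s(\mathbf u,\mathbf u)&zL^s(\mathbf u,\mathbf v)\\ L^s(\mathbf v,\mathbf u)&K^s(\mathbf v,\mathbf v)\end{pmatrix}d\mathbf v\,d\mathbf u .
$$

Let $|s|,|z|\le1$ and $m=j+k\ge1$. In the row belonging to a point $t$, all entries and their derivatives in $s,z$ are bounded by $Ce^{-t}$. A derivative of order at most two of the determinant is a sum of at most $m^2$ determinants with such rows. By (D), it is bounded by $m^{2+m/2}C^me^{-\sum u_p-\sum v_q}$. Since
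$$
\sum_{m\ge1}\frac{m^{2+m/2}(2Ce^{T})^m}{m!}<\infty, \tag{9}
$$
the series may be differentiated termwise. The second derivatives of $\Phi$ are thus bounded uniformly in $n,x,y$, and
$$
\Phi(\delta,\delta)-\Phi(\delta,0)=\int_0^\delta\partial_z\Phi(\delta,z)\,dz=\delta\,\partial_z\Phi(0,0)+O(\delta^2). \tag{10}
$$

It remains to check the three values in (2). At $z=0$ the matrices are block triangular, so the series factors. By (B) and (4), $\Phi(\delta,0)=F_n(x)F_n(y)$.

Next apply (B) to $(-\infty,-\hat x)\cup(\hat y,\infty)$, a disjoint union by (3). Sort the $m$ points into $j$ on the left and $k$ on the right, which can be done in $\binom mj$ ways. By (4) and (5), $J_n(x,y)$ is given by the series defining $\Phi$, with the matrices
$$
\begin{pmatrix}K_n(\mathbf u,\mathbf u)&cL_n(\mathbf u,\mathbf v)\\ cL_n(\mathbf v,\mathbf u)&K_n(\mathbf v,\mathbf v)\end{pmatrix},\qquad c=(-1)^{n-1}\varepsilon .
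$$
Multiply the first $j$ rows by $c$ and divide the first $j$ columns by $c$. The determinant is unchanged and $c^2=\delta$, so $J_n(x,y)=\Phi(\delta,\delta)$.

### Step 4. The coefficient

Let $A=K(\mathbf u,\mathbf u)$ and $B=K(\mathbf v,\mathbf v)$. Let $\alpha=(\operatorname{Ai}(u_p))_p$ and $\beta=(\operatorname{Ai}(v_q))_q$ be column vectors. At $s=0$ the determinant in $\Phi$ is
$$
\det\begin{pmatrix}A&z\alpha\beta^{\mathsf T}\\ \beta\alpha^{\mathsf T}&B\end{pmatrix}
=\det A\,\det B-z\,\big(\alpha^{\mathsf T}\operatorname{adj}(A)\,\alpha\big)\big(\beta^{\mathsf T}\operatorname{adj}(B)\,\beta\big), \tag{11}
$$
where $\operatorname{adj}$ is the adjugate and an empty quadratic form is $0$. Indeed, for invertible $A$ the left side equals $\det A\cdot\det\big(B-z(\alpha^{\mathsf T}A^{-1}\alpha)\beta\beta^{\mathsf T}\big)$, and $\det(B-\theta\beta\beta^{\mathsf T})=\det B-\theta\,\beta^{\mathsf T}\operatorname{adj}(B)\beta$. The general case follows by continuity.

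By (1), $(\partial_u+\partial_v)K=-\operatorname{Ai}\otimes\operatorname{Ai}$. So when all the $u_p$ are translated together, $A$ has derivative $-\alpha\alpha^{\mathsf T}$ and $\det A$ has derivative $-\alpha^{\mathsf T}\operatorname{adj}(A)\alpha$. Substitute $u_p=x+t_p$ in the series for $F$ and differentiate termwise, as justified by the estimate leading to (9). This gives
$$
F'(x)=-\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{(x,\infty)^j}\alpha^{\mathsf T}\operatorname{adj}(A)\,\alpha\;d\mathbf u .
$$
Integrating and summing the coefficient of $z$ in (11) now yields $\partial_z\Phi(0,0)=-F'(x)F'(y)$. This proves (2), and (10) is Theorem 1. ∎

## 4. Proof of Theorem 2

We keep the same function $\Phi$ but take $T=(\log n)^2$. In this section $n$ is large and all constants are absolute.

### The kernels on $[-T,\infty)$

By (6) and (7), both $d$ and $d''$ are $O(\delta)$ on $[0,1]$. Hence $d(0)$ and $d'(0)$ are $O(\delta)$. Rewrite (7) as $d''-(t\pm\varepsilon)d=\delta t^2f_\pm$. The homogeneous solutions $\operatorname{Ai}(t\pm\varepsilon)$ and $\operatorname{Bi}(t\pm\varepsilon)$ are bounded for $t\le0$ and have Wronskian $1/\pi$. Variation of constants gives
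$$
|d(t)|\le C\delta\Big(1+|t|^3\max_{[-T,0]}|f_\pm|\Big),\qquad -T\le t\le0 .
$$
Since $\delta T^3\to0$, this shows first that the maximum is bounded, and then that $|d(t)|\le C\delta(1+|t|)^3$.

For $t\le0$, the functions $\operatorname{Ai}'(t)$ and $t\operatorname{Ai}(t)$ are $O(1+|t|)$. So the estimates for $G$ and $Q$ in Step 2 hold with the weight $e^{-t}$ replaced by $(1+|t|)^3$ for negative $t$. Applying Cauchy–Schwarz to the error term in (4), we obtain, for $u,v\ge-T$,
$$
|P(u,v)|+|Q(u,v)|+|\operatorname{Ai}(u)\operatorname{Ai}(v)|\le CW(u)W(v),\qquad
W(t)=\begin{cases}e^{-t},&t\ge0,\\(1+|t|)^4,&t<0.\end{cases} \tag{12}
$$
Define
$$
\omega_x=\int_x^\infty W(t)^2\,dt,\qquad \tau_x=\int_x^\infty K(t,t)\,dt=\int_x^\infty(t-x)\operatorname{Ai}(t)^2\,dt .
$$
The standard asymptotics of $\operatorname{Ai}$ give $\tau_x\sim\frac{2}{3\pi}|x|^{3/2}$ as $x\to-\infty$. Therefore
$$
\omega_x(1+\omega_x)\,e^{-\tau_x/4}\le Ce^{-2|x|}\qquad(x\in\mathbb R). \tag{13}
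$$
Orthonormality gives $\int_{\mathbb R}K_n(u,v)^2\,dv=K_n(u,u)$. By (8) and Fatou's lemma,
$$
\iint_{(x,\infty)^2}K(u,v)^2\,du\,dv\le\tau_x. \tag{14}
$$

### The region $x,y\ge-T$

We use Carleman's inequality [8]. Let $M$ be a continuous complex kernel on a finite disjoint union of right half-lines, with $M(u,v)=O(e^{-u-v})$. Write $\operatorname{tr}M=\int M(t,t)\,dt$ and $\|M\|^2=\iint|M|^2$. Then its Fredholm series satisfies
$$
\Big|\sum_{m\ge0}\frac{(-1)^m}{m!}\int\det M(\mathbf t,\mathbf t)\,d\mathbf t\Big|\le\exp\big(-\operatorname{Re}\operatorname{tr}M+\tfrac12\|M\|^2\big). \tag{15}
$$
This is the Riemann-sum limit of (D), which for a matrix gives $|\det(I-M)|^2\le\prod_p\big(1-2\operatorname{Re}M_{pp}+\sum_q|M_{pq}|^2\big)$.

The domination in Step 3 works on every bounded set of complex $(s,z)$, so $\Phi$ is entire. The row and column scaling used there shows that $\Phi(s,\zeta^2)$ is the Fredholm series of the kernel $M$ on $(x,\infty)\sqcup(y,\infty)$ with diagonal blocks $K^s$ and off-diagonal blocks $\zeta L^s$.

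Let $M_0$ be this kernel at $s=\zeta=0$, and let $\tau=\tau_x+\tau_y$. Then $\operatorname{tr}M_0=\tau$, and $\|M_0\|^2\le\tau$ by (14). Suppose that
$$
|s|\le r:=\frac1{1+\omega_x+\omega_y},\qquad |\zeta|^2\le R:=\frac1{\omega_x\omega_y}.
$$
By (12), $|\operatorname{tr}(M-M_0)|+\|M-M_0\|\le C$, so $\|M\|^2\le\frac32\tau+C$. Thus (15) gives $|\Phi(s,z)|\le Ce^{-\tau/4}$ for $|s|\le r$, $|z|\le R$. By Cauchy's estimates, the coefficient $\Phi_{pq}$ of $s^pz^q$ satisfies
$$
|\Phi_{pq}|\le Ce^{-\tau/4}r^{-p}R^{-q}. \tag{16}
$$

By (2), the error $E=J_n(x,y)-F_n(x)F_n(y)+\delta F'(x)F'(y)$ is the sum of $\Phi_{pq}\delta^{p+q}$ over $p\ge0$, $q\ge1$, $(p,q)\ne(0,1)$. Since $\omega_x,\omega_y=O(T^9)$, both $\delta/r$ and $\delta/R$ are at most $\frac12$. Summing the geometric series and using (13),
$$
|E|\le Ce^{-\tau/4}\,\frac\delta R\Big(\frac\delta r+\frac\delta R\Big)
=C\delta^2e^{-\tau/4}\,\omega_x(1+\omega_x)\,\omega_y(1+\omega_y)\le C\delta^2e^{-2|x|-2|y|}.
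$$

In the same way, the Fredholm series of $K^s$ on the single half-line $(x,\infty)$ is bounded by $Ce^{-\tau_x/4}$ for $|s|\le1/\omega_x$. Its values at $s=0$ and $s=\delta$ are $F(x)$ and $F_n(x)$. Hence
$$
F(x)+F_n(x)\le Ce^{-\tau_x/4},\qquad |F_n(x)-F(x)|\le C\delta e^{-2|x|}\qquad(x\ge-T). \tag{17}
$$
This proves both bounds of Theorem 2 in this region.

Also, (16) for $\Phi_{01}$ with $y=x$ gives $|F'(x)|\le Ce^{-2|x|}$. The bounds on $F$ and $F'$ do not involve $n$, so they hold for every real $x$.

### The remaining region

By symmetry, assume $x<-T$. For $t\ge0$, Markov's inequality and (8) give
$$
1-F_n(t)\le\int_t^\infty K_n(u,u)\,du\le Ce^{-2t}.
$$
In particular, $F_n(t_0)\ge\frac12$ for some fixed $t_0\ge0$.

The density of the ordered eigenvalues, multiplied by the indicator of $\{\lambda_{\max}\le\hat t\}$, is log-concave jointly in the eigenvalues and $t$. Marginals of log-concave functions are log-concave (Prékopa [12]), so $\log F_n$ is concave. By (17), $\log F_n(-T)\le-cT^{3/2}$ for some $c>0$. The chord of $\log F_n$ over $[-T,t_0]$ therefore has slope tending to infinity, and concavity gives
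$$
F_n(t)\le e^{-4|t|}\qquad(t\le-T).
$$
Together these bounds give $F_n(y)(1-F_n(y))\le Ce^{-2|y|}$ for all real $y$. Cauchy–Schwarz for the covariance of two indicators now yields
$$
|J_n(x,y)-F_n(x)F_n(y)|\le\big(F_n(x)\,F_n(y)(1-F_n(y))\big)^{1/2}\le Ce^{-2|x|-|y|}.
$$
The product $F'(x)F'(y)$ obeys the same bound, and $F_n(x)+F(x)\le Ce^{-2|x|}$. Since $e^{-|x|}\le e^{-T}\le\delta^2$, both bounds of Theorem 2 follow.

### The correlation

By Hoeffding's covariance formula and the first bound,
$$
\operatorname{cov}(X,Y)=\iint_{\mathbb R^2}\big(J_n(x,y)-F_n(x)F_n(y)\big)\,dx\,dy=-\delta+O(\delta^2).
$$
By the second bound, the first two moments of $F_n$ differ from those of $F$ by $O(\delta)$. So $\operatorname{var}X=\operatorname{var}Y=\sigma^2+O(\delta)$. Since $\tilde\lambda_{\min}=-X$ and correlation is invariant under increasing affine maps, the last two formulas of Theorem 2 follow. ∎
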